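\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diam}{Diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Uniqueness for the wave equation with nonlocal attenuation]{A short proof of uniqueness of time-dependent coefficients in the wave equation with nonlocal attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

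\begin{document}

\begin{abstract}
Kian, Rezig and Uhlmann recently showed that the time-dependent damping coefficient and potential of a wave equation with time-fractional attenuation on a simple manifold are determined by boundary observations made during an arbitrarily short final time interval. We give a short proof of their theorem. One inequality, derived from the basic energy estimate, handles both coefficients. It is tested on two explicit oscillating functions, and the nonlocal term disappears in the limit by the Riemann--Lebesgue lemma. No adjoint problem, weak-norm remainder estimate or complex analysis is needed. The argument also removes the assumption that the damping coefficient is known to first order at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq2$, compact and connected, with boundary $\pa M$ and outward unit normal $\nu$. Given $T>0$, we write $Q=(0,T)\times M$, $\Sigma=(0,T)\times\pa M$ and $\Box=\pa_t^2-\Delta_g$. The fractional integral of order $\beta>0$ and the Caputo derivative of order $\alpha\in(0,1)$ are
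$$I^\beta u(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}u(s)\,ds,\qquad \pa_t^\alpha u=I^{1-\alpha}\pa_tu.$$
We consider the initial-boundary value problem
\begin{equation}\label{eq1}
\left\{
\begin{aligned}
&Pu:=\Box u+a(t,x)\pa_tu+b(t,x)\pa_t^\alpha u+c(t,x)u=0&&\text{in }Q,\\
&u=f&&\text{on }\Sigma,\\
&u(0,\cdot)=\pa_tu(0,\cdot)=0&&\text{in }M,
\end{aligned}
\right.
\end{equation}
in which the term $b\pa_t^\alpha u$ models the frequency-dependent loss observed in tissue and in viscoelastic materials. This article concerns the following question.

\medskip
\textbf{(IP)} If $b$ is known, do observations on $(T-\epsilon,T)\times\pa M$ determine $a$ and $c$, however small $\epsilon>0$ is?
\medskip

When $b=0$ and all of $\Sigma$ is observed, time-dependent coefficients are usually recovered by geometric optics, a method that goes back to \cite{RS,St}. For results on manifolds we refer to \cite{KO,FK,FIKO}. In the presence of fractional attenuation, Yu \cite{Y} used this method to recover time-independent $b$ and $c$ in a Euclidean domain. The use of memory to postpone the observation was developed for fractional evolution equations in \cite{KJ,JK}. Problem \textbf{(IP)} was posed and solved by Kian, Rezig and Uhlmann \cite{KRU}. The later work \cite{KU} determines more coefficients, but it needs an additional fractional Laplacian in the equation and does not cover \eqref{eq1}. Our goal is to give a simpler proof of the main theorem of \cite{KRU}.

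The theorem is stated in Section~\ref{s2}, where we also compare the two proofs. Section~\ref{s3} treats the forward problem and light rays, and Section~\ref{s4} introduces two oscillating functions. The theorem is proved in Section~\ref{s5}. The Appendix contains the memory property of the Caputo derivative.

\section{Main result}\label{s2}

\begin{definition}
We call $(M,g)$ simple when the second fundamental form of $\pa M$ is positive definite and each map $\exp_x$, $x\in M$, is a diffeomorphism from its domain onto $M$.
\end{definition}

From now on $(M,g)$ is simple and $T>2\Diam(M)$. Functions may be complex valued. For $a,b,c\in C^3(\overline Q)$ and $f\in C_c^\infty(\Sigma)$, Lemma~\ref{forward} below gives a unique solution $u\in C([0,T];H^4(M))\cap C^2([0,T];H^2(M))$ of \eqref{eq1}. The observations are
$$\Lambda_{a,c,\epsilon}f=(\pa_\nu u,\ \pa_\nu\Delta_gu)\big|_{(T-\epsilon,T)\times\pa M}.$$
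With $W_g(x)$ the greatest length of a geodesic of $M$ through $x$, we put
$$\mathcal E_T=\{(t,x)\in Q:\ W_g(x)<t<T-W_g(x)\}.$$

\begin{thm}\label{t1}
Let $a_1,a_2,b,c_1,c_2\in C^3(\overline Q)$ and $0<\epsilon<\epsilon_0<\Diam(M)/2$. Suppose that
\begin{gather}
\supp(a_1-a_2)\cup\supp(c_1-c_2)\subset\mathcal E_T,\label{t1a}\\
b(t,x)\neq0,\qquad(t,x)\in[T-\epsilon_0,T]\times\pa M,\label{t1b}\\
\Lambda_{a_1,c_1,\epsilon}f=\Lambda_{a_2,c_2,\epsilon}f,\qquad f\in C_c^\infty(\Sigma).\label{t1c}
\end{gather}
Then $a_1=a_2$ and $c_1=c_2$.
\end{thm}

This contains \cite[Theorem 2.1]{KRU}, where \eqref{t1c} is imposed on a larger class of inputs and it is also assumed that $\pa_\nu^ka_1=\pa_\nu^ka_2$ on $\Sigma$ for $k=0,1$. (The condition $n\geq2$ is implicit there, in the inversion of the light ray transform.)

We keep the outline of \cite{KRU}, in which memory extends the data to all of $\Sigma$ and high frequencies then produce a light ray transform. In particular, the idea of applying $\pa_\nu$ to the equation in Lemma~\ref{transfer} is theirs. What changes is the passage from the data on $\Sigma$ to the light ray transform, which occupies most of \cite{KRU}. There, exact geometric optics solutions of \eqref{eq1} and of its adjoint are inserted in an integral identity. This requires solving the adjoint problem \cite[Lemmas 3.2 and 3.3]{KRU}, a theory of Neumann traces for finite energy solutions \cite[Proposition 3.1]{KRU}, a second energy estimate, in a weaker norm, for each of the two problems \cite[Proposition 3.2]{KRU}, and decay rates for the remainders \cite[Proposition 4.1]{KRU}. An estimate in a weaker norm is also used in \cite{FIKO,Y}.

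We need none of these. Let $P_j$ be the operator $P$ with coefficients $(a_j,b,c_j)$, and let $\mathcal F$ be the space of sources $P_1z$ where $z$ has zero initial and lateral Cauchy data. We show that
$$\dist_{L^2(Q)}(q\,\pa_tU,\mathcal F)\leq C\big(\norm U_{L^2(Q)}+\norm{P_2U}_{L^2(Q)}\big)$$
for every test function $U$, where $q=a_2-a_1$, or $q=c_2-c_1$ if $a_1=a_2$. The potential obeys the same inequality as the damping coefficient because zero Cauchy data are preserved by $\pa_t$, and differentiating in time turns the source $qu$ into $q\pa_tu$ plus lower order terms. Since $U$ need not solve any equation, leading order approximate solutions are enough, and no rate of convergence is required.

Apart from textbook facts on the unperturbed wave equation and on simple manifolds, the only result that we use without proof is the injectivity of the geodesic X-ray transform, stated in Section~\ref{rays}.

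\section{Preliminary properties}\label{s3}

We write $\norm\cdot$ for the norm of $L^2(Q)$, and integrals over $Q$ are taken with respect to $dV_g\,dt$. By Young's inequality, $I^\beta$ is bounded on $L^2(Q)$. The space $C_c^k(Q)$ consists of the functions in $C^k(\overline Q)$ that vanish for $t$ near $0$ and $T$. They need not vanish on $\Sigma$.

\subsection{Forward problem}
Let $X_k$ be the Banach space of those $v\in\bigcap_{j=0}^kC^j((-\infty,T];H^{k-j}(M))$ that vanish for $t\leq0$. Its norm is $|v|_{k,T}$, where
$$|v|_{k,t}=\sup_{s\leq t}\sum_{j=0}^k\norm{\pa_t^jv(s)}_{H^{k-j}(M)}.$$
For $F\in X_k$, the problem $\Box v=F$, $v|_\Sigma=0$ has a unique solution $v=SF\in X_{k+1}$, and
\begin{equation}\label{free}
|SF|_{k+1,t}\leq C\int_0^t\sum_{j=0}^k\norm{\pa_t^jF(s)}_{H^{k-j}(M)}\,ds,\qquad 0\leq t\leq T.
\end{equation}
For $k=0$ this is the classical energy theorem (see e.g. \cite[Theorem 2.30]{KKL}). It follows for all $k$ by induction, using $\pa_tSF=S\pa_tF$ and elliptic regularity for $\Delta_gv=\pa_t^2v-I^1\pa_tF$. The lower order terms are added by the usual iteration, as in \cite{KRU}.

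\begin{lem}\label{forward}
Let $a,b,c\in C^3(\overline Q)$. Then
\begin{equation}\label{energy}
\norm v+\norm{\pa_tv}\leq C\norm{Pv}\qquad\text{for all }v\in X_2\text{ with }v|_\Sigma=0.
\end{equation}
For $f\in C_c^\infty(\Sigma)$, problem \eqref{eq1} has a solution $u\in X_4$, and no other solution in $C^2([0,T];H^2(M))$.
\end{lem}

\begin{proof}
On $X_1$, the convolution $I^{1-\alpha}$ commutes with $\pa_t$. Hence, for $0\leq k\leq3$, the operator $L=P-\Box$ maps $X_{k+1}$ to $X_k$, with $|Lv|_{k,t}\leq C|v|_{k+1,t}$. By \eqref{free} and induction on $m$,
$$|(SL)^mv|_{k+1,t}\leq\frac{(Ct)^m}{m!}|v|_{k+1,t},$$
so $1+SL$ is invertible on $X_{k+1}$. If $v$ is as in \eqref{energy}, then $(1+SL)v=SPv$, and the case $k=0$ gives \eqref{energy}. If $U\in C_c^\infty(Q)$ extends $f$, the case $k=3$ gives the solution $u=U-(1+SL)^{-1}SPU\in X_4$. Finally, any solution in $C^2([0,T];H^2(M))$ has $\pa_t^2u(0)=0$ by the equation. Its extension by zero therefore lies in $X_2$, and \eqref{energy} gives uniqueness.
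\end{proof}

\subsection{Light rays}\label{rays}
A light ray is a curve $r\mapsto(s+r,\gamma(r))$, where $s\in\R$ and $\gamma:[0,\ell]\to M$ is a maximal unit speed geodesic with $\ell>0$. We use two properties of $\mathcal E_T$:
\begin{equation}\label{E}
\mathcal E_T\subset(\epsilon_0,T-\epsilon_0)\times M,\qquad\text{and every light ray meeting $\mathcal E_T$ lies in $Q$.}
\end{equation}
For the first, one of two points realizing the diameter is at distance at least $\Diam(M)/2$ from $x$, so $W_g(x)>\epsilon_0$. For the second, time varies by $\ell\leq W_g(x)$ along a light ray through $(t,x)$.

The geodesic X-ray transform is injective in the following sense: \emph{on a simple manifold of dimension $n\geq2$, a $C^1$ function whose integral over every maximal geodesic vanishes is zero.} This goes back to Mukhometov \cite{Mu}; for the stated generality see \cite[Theorem 3]{SU} or \cite{IK}. The next lemma is a known consequence \cite[Proposition 1.4]{FIKO}. We prove it with time moments, as in \cite{BMO}, which is equivalent to the Fourier argument of \cite{FIKO,FIO}.

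\begin{lem}\label{light}
Let $q\in C^1(\R\times M)$ have compact support. If
$$\mathcal Lq(s,\gamma):=\int_0^\ell q(s+r,\gamma(r))\,dr$$
vanishes for every light ray, then $q=0$.
\end{lem}

\begin{proof}
Put $q_k(x)=\int_\R t^kq(t,x)\,dt$ for $k\geq0$. If $q_j=0$ for all $j<k$, then
$$0=\int_\R s^k\mathcal Lq(s,\gamma)\,ds=\int_0^\ell\!\int_\R(t-r)^kq(t,\gamma(r))\,dt\,dr=\int_0^\ell q_k(\gamma(r))\,dr$$
for every $\gamma$, so $q_k=0$. Thus all moments vanish, and $q=0$ by the Weierstrass theorem.
\end{proof}

\section{Construction of approximate geometric optics solutions}\label{s4}

In this section we fix a light ray contained in $Q$, with projection $\gamma$.

\subsection{Phase and amplitudes}
The construction is the standard one on simple manifolds (see e.g. \cite{KO,FK,KRU}). Embed $M$ in the interior of a simple manifold $M_1$ (see \cite[Section 3.8]{PSU}). Choose an interior point $y\notin M$ of $M_1$ on the backward continuation of $\gamma$. The polar coordinates $x=\exp_y(r\theta)$, $|\theta|_g=1$, are smooth on $M$. Writing $dV_g=\mu(r,\theta)\,dr\,d\theta$, we have by the Gauss lemma
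$$\nabla_gr=\pa_r,\qquad|\nabla_gr|_g=1,\qquad\Delta_gr=\pa_r\mu/\mu.$$
The chosen ray takes the form $r\mapsto(s_0+r,r,\theta_0)$ in the coordinates $(t,r,\theta)$.

Two points of $M$ are joined by a geodesic of $M$, which is the only geodesic of $M_1$ joining them. So a radial geodesic that meets $M$ does so in a single interval $r_-(\theta)\leq r\leq r_+(\theta)$. By strict convexity, $\gamma$ meets $\pa M$ only at its ends, and transversally. Hence $(s_0,\theta_0)$ has an open neighborhood $\Omega$ on which $r_\pm$ are smooth and $0<s+r_-(\theta)<s+r_+(\theta)<T$.

Let $\psi=t-r$ and fix a real function $\phi\in C_c^\infty(\Omega)$. For $p\in C^2(\overline Q)$ and $(t-r,\theta)\in\Omega$, set
$$Jp(t,r,\theta)=\int_{r_-(\theta)}^rp(t-r+\rho,\rho,\theta)\,d\rho,\qquad A_p=\phi(t-r,\theta)\,\mu^{-1/2}e^{-Jp/2}.$$
Extended by zero, $A_p$ belongs to $C_c^2(Q)$. The integral starts where the ray enters $M$, so $p$ does not have to be extended. Since $(\pa_t+\pa_r)Jp=p$, we have
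$$(\pa_t\psi)^2-|\nabla_g\psi|_g^2=0,\qquad2(\pa_t+\pa_r)A_p+(\Delta_gr+p)A_p=0.$$
These two equations cancel the terms of order $\lambda^2$ and $\lambda$ on the left of the following identity:
\begin{equation}\label{wkb}
(\Box+p\pa_t)(e^{\pm i\lambda\psi}A_p)=e^{\pm i\lambda\psi}(\Box+p\pa_t)A_p,\qquad\lambda>0.
\end{equation}

\subsection{High frequency limit}
By Fubini's theorem, the transpose of $I^\beta$ on $L^2(Q)$ is $I_*^\beta v(t)=\Gamma(\beta)^{-1}\int_t^T(s-t)^{\beta-1}v(s)\,ds$. For $H\in C(\overline Q)$ and $\beta>0$,
\begin{equation}\label{RL}
\norm{I^\beta(e^{i\lambda\psi}H)}+\norm{I_*^\beta(e^{-i\lambda\psi}H)}\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
Indeed, both functions are bounded uniformly in $\lambda$ and tend to zero at each point by the Riemann--Lebesgue lemma, so dominated convergence applies.

We now define precisely the space of sources mentioned in Section~\ref{s2}:
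$$\mathcal Z=\{z\in X_2:\ z=\pa_\nu z=0\text{ on }\Sigma\},\qquad\mathcal F=P_1\mathcal Z\subset L^2(Q).$$

\begin{lem}\label{go}
Let $U_\lambda=(i\lambda)^{-1}e^{i\lambda\psi}A_{a_2}$ and $V_\lambda=e^{-i\lambda\psi}A_{-a_1}$. As $\lambda\to\infty$,
\begin{equation}\label{goU}
\norm{U_\lambda}+\norm{\pa_tU_\lambda-e^{i\lambda\psi}A_{a_2}}+\norm{P_2U_\lambda}\to0,
\end{equation}
and, for every family $F_\lambda\in\mathcal F$ that is bounded in $L^2(Q)$,
\begin{equation}\label{goV}
\int_QF_\lambda V_\lambda\to0.
\end{equation}
\end{lem}

\begin{proof}
The first two terms of \eqref{goU} are $O(\lambda^{-1})$. By \eqref{wkb},
$$P_2U_\lambda=bI^{1-\alpha}(e^{i\lambda\psi}A_{a_2})+O(\lambda^{-1})\quad\text{in }L^2(Q),$$
and this tends to zero by \eqref{RL}.

Next, write $F_\lambda=P_1z_\lambda$ with $z_\lambda\in\mathcal Z$, and put $H=(\Box-a_1\pa_t+c_1-\pa_ta_1)A_{-a_1}\in C(\overline Q)$. We integrate the local part of $P_1$ by parts. There are no boundary terms, because $z_\lambda\in\mathcal Z$ and $V_\lambda\in C_c^2(Q)$. Using \eqref{wkb} and then $z_\lambda=I^1\pa_tz_\lambda$, we get
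\begin{align*}
\int_QF_\lambda V_\lambda&=\int_Q\Big(z_\lambda\,e^{-i\lambda\psi}H+(I^{1-\alpha}\pa_tz_\lambda)\,bV_\lambda\Big)\\
&=\int_Q\pa_tz_\lambda\,\Big(I_*^1(e^{-i\lambda\psi}H)+I_*^{1-\alpha}(e^{-i\lambda\psi}bA_{-a_1})\Big).
\end{align*}
In $L^2(Q)$, the first factor is bounded by \eqref{energy} and the second tends to zero by \eqref{RL}.
\end{proof}

\section{Proof of the main result}\label{s5}

Assume the hypotheses of Theorem~\ref{t1}, and set
$$q=\begin{cases}a_2-a_1&\text{if }a_1\not\equiv a_2,\\ c_2-c_1&\text{if }a_1\equiv a_2.\end{cases}$$
It suffices to prove that $q=0$, since this excludes the first case and gives $c_1=c_2$ in the second. For $f\in C_c^\infty(\Sigma)$, let $u_j\in X_4$ solve \eqref{eq1} with $P=P_j$. Then $w=u_1-u_2$ satisfies
\begin{equation}\label{diff}
P_1w=(a_2-a_1)\pa_tu_2+(c_2-c_1)u_2,\qquad w|_\Sigma=0.
\end{equation}

\subsection{Transfer of data}

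\begin{lem}\label{transfer}
Both $w$ and $\pa_tw$ belong to $\mathcal Z$.
\end{lem}

\begin{proof}
As $w\in X_4$ and $w|_\Sigma=0$, we only have to show that $h=\pa_\nu w\in C^2([0,T];L^2(\pa M))$ vanishes. By \eqref{t1a}, \eqref{E} and \eqref{diff}, we have $P_1w=0$ for $t>T-\epsilon$. Each term of $P_1w$ lies in $C([0,T];H^2(M))$, so we may apply $\pa_\nu$. Since $w$, $\pa_tw$ and $\pa_t^\alpha w$ vanish on $\Sigma$, this gives
$$\pa_t^2h-\pa_\nu\Delta_gw+a_1\pa_th+b\,\pa_t^\alpha h+c_1h=0\quad\text{on }(T-\epsilon,T)\times\pa M.$$
On this set $h=\pa_\nu\Delta_gw=0$ by \eqref{t1c}, and hence $\pa_t^\alpha h=0$ by \eqref{t1b}. Lemma~\ref{memory} in the Appendix yields $h\equiv0$.
\end{proof}

\subsection{One inequality for both coefficients}

\begin{lem}\label{key}
There is $C>0$ such that
\begin{equation}\label{keyineq}
\dist_{L^2(Q)}(q\,\pa_tU,\mathcal F)\leq C\big(\norm U+\norm{P_2U}\big),\qquad U\in C_c^2(Q).
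\end{equation}
\end{lem}

\begin{proof}
Both sides are continuous in $U$ for the norm of $C^2(\overline Q)$, so we may assume that $U\in C_c^\infty(Q)$. Take $f=U|_\Sigma$. By \eqref{energy},
$$\norm{U-u_2}+\norm{\pa_t(U-u_2)}\leq C\norm{P_2U}.$$
It is therefore enough to find $z\in\mathcal Z$ with
\begin{equation}\label{z}
\norm{P_1z-q\,\pa_tu_2}\leq C\norm{u_2}.
\end{equation}
If $a_1\not\equiv a_2$, then \eqref{diff} shows that $z=w$ will do. If $a_1\equiv a_2$, we take $z=\pa_tw$. In this case $P_1w=qu_2$, so $\norm w+\norm{\pa_tw}\leq C\norm{u_2}$ by \eqref{energy}, and hence also $\norm{\pa_t^\alpha w}\leq C\norm{u_2}$. Since $\pa_t$ commutes with $\pa_t^\alpha$ on $X_2$, differentiating $P_1w=qu_2$ in time gives
$$P_1\pa_tw-q\,\pa_tu_2=(\pa_tq)u_2-(\pa_ta_1)\pa_tw-(\pa_tb)\pa_t^\alpha w-(\pa_tc_1)w,$$
and \eqref{z} follows.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Fix a light ray contained in $Q$ and use the notation of Section~\ref{s4}. By \eqref{keyineq} with $U=U_\lambda$ and by \eqref{goU}, there are $F_\lambda\in\mathcal F$ with $\norm{F_\lambda-qe^{i\lambda\psi}A_{a_2}}\to0$. Both $F_\lambda$ and $V_\lambda$ stay bounded in $L^2(Q)$, so \eqref{goV} gives
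$$0=\lim_{\lambda\to\infty}\int_QF_\lambda V_\lambda=\int_QqA_{a_2}A_{-a_1}=\int_\Omega\phi(s,\theta)^2\,G(s,\theta)\,ds\,d\theta,$$
where
$$G(s,\theta)=\int_{r_-(\theta)}^{r_+(\theta)}\big(q\,e^{-J(a_2-a_1)/2}\big)(s+r,r,\theta)\,dr.$$
The function $G$ is continuous and $\phi$ is arbitrary, so $G(s_0,\theta_0)=0$. If $a_1\equiv a_2$, this says that $\mathcal Lq=0$ on the chosen ray. Otherwise $q=a_2-a_1$, the integrand is the derivative of $-2e^{-Jq/2}$ along the ray, and we obtain $e^{-\mathcal Lq/2}=1$. In both cases $\mathcal Lq\in4\pi i\Z$ on every light ray contained in $Q$.

By \eqref{t1a} and \eqref{E}, the extension of $q$ by zero is a compactly supported $C^1$ function on $\R\times M$, and it vanishes on all other light rays. Thus, for each $\gamma$, the continuous function $s\mapsto\mathcal Lq(s,\gamma)$ takes values in $4\pi i\Z$ and is zero for large $|s|$. As in \cite{FIKO}, it follows that $\mathcal Lq\equiv0$. Lemma~\ref{light} gives $q=0$, and the theorem is proved.\qed

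\begin{rem}
Suppose that \eqref{t1a} holds with $\mathcal E_{T'}$ in place of $\mathcal E_T$, for some $T'<T$. Then only the light rays in $(0,T')\times M$ are needed, and $U_\lambda$ and its smooth approximations can be supported in that set. So it is enough to assume \eqref{t1c} for $f\in C_c^\infty((0,T')\times\pa M)$. If $T'<T-\epsilon$, inputs and observations occupy disjoint time intervals; compare \cite[Theorem 2.2]{KRU}.
\end{rem}

\appendix
\section{Appendix}

The memory property below is known; see \cite{KJ}, \cite[Appendix A]{BF} and, for less regular functions, \cite[Theorem A.1]{KRU}. Like Bourdin and Ferreira \cite{BF}, we prove it by showing that moments vanish.

\begin{lem}\label{memory}
Let $h\in C^1([0,T];L^2(\pa M))$ and $\epsilon\in(0,T)$. If $h=\pa_t^\alpha h=0$ on $(T-\epsilon,T)$, then $h\equiv0$.
\end{lem}

\begin{proof}
We have $\int_0^{T-\epsilon}(t-s)^{-\alpha}h'(s)\,ds=0$ for $t\in(T-\epsilon,T)$. Differentiating $k$ times at $t_0=T-\epsilon/2$ gives
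$$\int_0^{T-\epsilon}(t_0-s)^{-k}\,(t_0-s)^{-\alpha}h'(s)\,ds=0,\qquad k=0,1,2,\dots$$
By the Weierstrass theorem, polynomials in $(t_0-s)^{-1}$ are dense in $C([0,T-\epsilon])$. Hence $h'=0$ on $[0,T-\epsilon]$. Since $h(T-\epsilon)=0$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} L. Bourdin and R. A. C. Ferreira, \emph{Legendre's necessary condition for fractional Bolza functionals with mixed initial/final constraints}, J. Optim. Theory Appl. \textbf{190} (2021); arXiv:2005.05609.

\bibitem{BMO} L. Busch, S. Mu\~noz-Thon and L. Oksanen, \emph{(In)stability results for the light ray transform}, preprint, arXiv:2609.14387.

\bibitem{FIKO} A. Feizmohammadi, J. Ilmavirta, Y. Kian and L. Oksanen, \emph{Recovery of time-dependent coefficients from boundary data for hyperbolic equations}, J. Spectr. Theory \textbf{11} (2021); arXiv:1901.04211.

\bibitem{FIO} A. Feizmohammadi, J. Ilmavirta and L. Oksanen, \emph{The light ray transform in stationary and static Lorentzian geometries}, J. Geom. Anal. \textbf{31} (2021); arXiv:1911.04834.

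\bibitem{FK} A. Feizmohammadi and Y. Kian, \emph{Recovery of nonsmooth coefficients appearing in anisotropic wave equations}, SIAM J. Math. Anal. \textbf{51} (2019); arXiv:1903.08118.

\bibitem{IK} J. Ilmavirta and A. Kykk\"anen, \emph{Pestov identities and X-ray tomography on manifolds of low regularity}, Inverse Probl. Imaging \textbf{17} (2023); arXiv:2112.05523.

\bibitem{JK} J. Janno and Y. Kian, \emph{Inverse source problem with a posteriori boundary measurement for fractional diffusion equations}, Math. Methods Appl. Sci. \textbf{46} (2023); arXiv:2207.06468.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KO} Y. Kian and L. Oksanen, \emph{Recovery of time-dependent coefficient on Riemannian manifold for hyperbolic equations}, Int. Math. Res. Not. (2019); arXiv:1606.07243.

\bibitem{KRU} Y. Kian, Z. Rezig and G. Uhlmann, \emph{Inverse coefficient problem for the wave equation with nonlocal attenuation}, preprint, arXiv:2609.19854.

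\bibitem{KU} Y. Kian and G. Uhlmann, \emph{Simultaneous recovery of various time-dependent coefficients in a hyperbolic equation with space-time nonlocal attenuation}, preprint, arXiv:2609.33393.

\bibitem{KJ} N. Kinash and J. Janno, \emph{An inverse problem for a generalized fractional derivative with an application in reconstruction of time- and space-dependent sources in fractional diffusion and wave equations}, Mathematics \textbf{7} (2019), 1138.

\bibitem{Mu} R. G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR \textbf{232} (1977), 32--35.

\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{RS} Rakesh and W. W. Symes, \emph{Uniqueness for an inverse problem for the wave equation}, Comm. Partial Differential Equations \textbf{13} (1988), 87--96.

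\bibitem{St} P. Stefanov, \emph{Uniqueness of the multi-dimensional inverse scattering problem for time dependent potentials}, Math. Z. \textbf{201} (1989), 541--559.

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. \textbf{123} (2004), 445--467.

\bibitem{Y} K. Yu, \emph{Uniqueness of an inverse coefficient problem for a time-fractional damped wave equation from boundary measurements}, preprint, arXiv:2606.01812.

\end{thebibliography}

\end{document}
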